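\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\USp}{USp}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\VV{\mathbb{V}}
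\newcommand\Ql{\Q_\ell}
\newcommand\Qbar{\overline{\Q}}
\newcommand\Fbar{\overline{\F}}
\newcommand\M{\mathcal{M}}
\newcommand\X{\mathcal{X}}
\newcommand\calH{\mathcal{H}}
\newcommand\Mct{\M_g^{\mathrm{ct}}}
\newcommand\Mnh{\M_g^{\mathrm{nhyp}}}
\newcommand\fraka{\mathfrak{a}}
\newcommand\bb{\mathfrak{b}}
\newcommand\fsp{\mathfrak{sp}}

\begin{document}

\title[A Dehn twist proof of the refined Katz--Sarnak estimate]
{A Dehn twist proof of the refined Katz--Sarnak estimate for curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler determined the term of order
$q^{-1/2}$ in the moments of the normalized trace of Frobenius of genus-$g$ curves
over~$\F_q$. Their proof rests on the theorems of Johnson and Hain on the Torelli group,
on the Gross--Schoen cycle, and, in genus~$2$, on Petersen's computation of the cohomology
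of local systems. We prove their theorem without these results. The cohomology group
that governs the term is computed directly from the basic relations among Dehn twists,
by one argument that covers every genus $g\geq2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the work of Katz and Sarnak \cite{KS}, the normalized Frobenius of a random
curve\footnote{Algebraic curves are smooth, projective and geometrically connected,
except when we say that they are of compact type. In Sections~\ref{sec:upper}
and~\ref{sec:lower} we also speak of simple closed curves on a topological surface.}
of genus $g$ over $\F_q$ behaves, for large $q$, like a random element of the compact
symplectic group $\USp_{2g}$. In terms of the sums
\[
S_n(q,\X)=\sum_{C}\frac{(q+1-\#C(\F_q))^n}{\#\Aut_{\F_q}(C)},
\]
taken over the $\F_q$-isomorphism classes of curves in a moduli space $\X$, this
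identifies the limit $\fraka_n(\X)$ of $S_n(q,\X)/q^{\dim\X+n/2}$, with an error
$O(q^{-1/2})$. For the moduli space $\M_g$ of all curves of genus $g\geq2$, Bergstr\"om,
Howe, Lorenzo Garc\'ia and Ritzenthaler \cite[Thm.~2.3]{BHLR} found the next term:
\begin{equation}\label{eq:intro}
\frac{S_n(q,\M_g)}{q^{3g-3+n/2}}=\fraka_n(\M_g)-\frac{\bb_n(\M_g)}{\sqrt q}+O(q^{-1}).
\end{equation}
Here $\bb_n(\M_2)=0$, while for $g\geq3$ the number $\bb_n(\M_g)$ is the multiplicity of
$V_{(1,1,1)}$ in the $n$th tensor power of the standard representation. Their theorem is
restated below as Theorem~\ref{thm:main}.

The trace formula reduces \eqref{eq:intro} to a statement about the first cohomology of
the symplectic local systems $\VV_\lambda$. All the difficulty lies in that statement,
and in \cite{BHLR} it is assembled from the literature. For $g\geq3$, the groups
$H^1(\M_g,\VV_\lambda)$ are taken from Hain \cite[Prop.~5.2]{Hain}. He derives them from
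Johnson's determination of the abelianization of the Torelli group \cite{Johnson85}
(later reproved by Putman \cite{Putman}) and from a vanishing theorem for arithmetic
groups. The eigenvalue of Frobenius is then read off from the Gross--Schoen cycle. For
$g=2$ the answer is different, and comes from results of Petersen \cite{Pet15,Pet16} that
rely on automorphic forms; see also \cite{Watanabe}.

We replace all of this by a direct computation. In Section~\ref{sec:moments} we carry out
the reduction, as in \cite{BHLR} but with one change: we count curves of compact type.
This alters the left side of \eqref{eq:intro} only by $O(q^{-1})$, but it makes the Dehn
twists about separating curves trivial. Genus~$2$ then needs no separate theory.

Section~\ref{sec:upper} contains the main argument. The mapping class group is generated
by the twists along a chain of curves together with one further twist~$T_0$. We show that
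every cocycle with values in $V_\lambda$ can be normalized to vanish along the chain, so
that it is determined by its value at $T_0$. For this value to be nonzero, a single braid
relation requires
\[
x^{\lambda_1}+y^{\lambda_1}=(x+y)^{\lambda_1}
\]
as polynomials. Hence $\lambda_1=1$, and a few more lines give $\lambda=(1,1,1)$. Apart
from textbook Lie theory, we use only Humphries' generators and the braid and chain
relations. We need neither generators of the Torelli group nor the cohomology of
$\Sp_{2g}(\Z)$.

Finally, in Section~\ref{sec:lower} we exhibit the one remaining class, together with its
Galois action. This takes only the definition of the Johnson homomorphism and its value
on one element.

Several ingredients have earlier sources. Morita \cite{Morita89} studied cocycles with
values in the standard representation through their values on Dehn twists, and logarithms
of Dehn twists appear in work of Kawazumi and Kuno \cite{KK}. The four-strand braid
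identities that open the proof of Lemma~\ref{lem:braid} go back to Gorin and Lin
\cite{GL}. Up to sign, the relations \eqref{eq:serre} define the electrical Lie algebra
of Lam and Pylyavskyy, and the dimension count that follows them is theirs
\cite[Thm.~3.1 and Lem.~5.1]{LP}. The class in Section~\ref{sec:lower} is due to Johnson
\cite{Johnson80} and Morita \cite{Morita93}; for its $\ell$-adic form see Hain and
Matsumoto \cite{HM}. What we believe to be new is the proof in Section~\ref{sec:upper}.

\section{The two leading terms of the sums of powers of traces}\label{sec:moments}

Let $\X$ be one of the following moduli stacks: $\M_{1,1}$ (elliptic curves, $g=1$),
$\M_g$ or $\calH_g$ (all curves, or hyperelliptic curves, of genus $g\geq2$), or $\Mnh$
(non-hyperelliptic curves of genus $g\geq3$; there are none of genus~$2$). Throughout,
$q$ runs over all prime powers. Implied constants may depend on $g$, $n$ and $\lambda$,
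but not on the characteristic.

\begin{definition}
For $n\geq1$, set
\[
\fraka_n(\X)=\lim_{q\to\infty}\frac{S_n(q,\X)}{q^{\dim\X+n/2}}
\qquad\text{and}\qquad
\bb_n(\M_g)=-\lim_{q\to\infty}\sqrt q\,
\biggl(\frac{S_n(q,\M_g)}{q^{3g-3+n/2}}-\fraka_n(\M_g)\biggr).
\]
\end{definition}

We write $V_\lambda$ for the irreducible representation of the symplectic group with
highest weight $\lambda=(\lambda_1\geq\dots\geq\lambda_g\geq0)$, and $\chi_\lambda$ for
its character. Put $|\lambda|=\sum\lambda_i$ and $V=V_{(1)}$, and let $m_{\lambda,n}$ be
the multiplicity of $V_\lambda$ in $V^{\otimes n}$. For an element of $\USp_{2g}$ with
eigenvalues $e^{\pm i\theta_1},\dots,e^{\pm i\theta_g}$, the trace of the $k$th power is
$w_k=\sum_j2\cos k\theta_j$. By Weyl's integration formula, Haar measure induces on
$[0,\pi]^g$ the measure
\[
dm_g=\frac1{g!\,\pi^g}\prod_{i<j}(2\cos\theta_i-2\cos\theta_j)^2
\prod_i2\sin^2\theta_i\;d\theta_1\cdots d\theta_g.
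\]

\begin{theorem}[{\cite[Thm.~2.3]{BHLR}}]\label{thm:main}
Let $n\geq1$. The limits above exist, and the following statements hold.
\begin{enumerate}
\item\label{it:1} For each of the stacks $\X$, we have $\fraka_n(\X)=m_{(0),n}$.
\item\label{it:2} If $g\geq3$, then $\bb_n(\M_g)=m_{(1,1,1),n}$. This is zero when $n$ is even.
\item\label{it:3} We have $\bb_n(\M_2)=0$.
\item\label{it:4} The estimate \eqref{eq:intro} holds for all $g\geq2$.
\item\label{it:5} If $g\geq3$, then
\[
\bb_n(\M_g)=\int_{[0,\pi]^g}w_1^n
\Bigl(\frac16w_1^3-\frac12w_1w_2+\frac13w_3-w_1\Bigr)\,dm_g.
\]
\end{enumerate}
\end{theorem}

Let $\Mct$ be the stack of curves of compact type, that is, of stable curves whose
Jacobian is an abelian variety. Fix a prime $\ell$. Over $\Z[1/\ell]$, on $\Mct$ and on
each of the stacks above, the first cohomology groups of the curves form a lisse
$\Ql$-sheaf $\VV$ with a symplectic pairing into $\Ql(-1)$. Let
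$\VV_\lambda\subset\VV^{\otimes|\lambda|}$ be a summand corresponding to $V_\lambda$. It is
pure of weight $|\lambda|$, and its dual is $\VV_\lambda(|\lambda|)$. We deduce the theorem
from the next proposition, which is proved in Sections~\ref{sec:upper}
and~\ref{sec:lower}.

\begin{proposition}\label{prop:coh}
Let $g\geq2$. As modules over $\Gal(\Qbar/\Q)$,
\[
H^i(\Mct\otimes\Qbar,\VV_\lambda)\cong
\begin{cases}
\Ql&\text{if $i=0$ and $\lambda=(0)$,}\\
\Ql(-2)&\text{if $i=1$, $g\geq3$ and $\lambda=(1,1,1)$,}\\
0&\text{in all other cases with $i\leq1$.}
\end{cases}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Two choices of $\ell$ cover all $q$, so we may assume that $\ell\nmid q$. We allow
$\X=\Mct$ as well, and put $d=\dim\X$. For a curve $C$ over $\F_q$, let $\Theta_C$ be the
conjugacy class in $\USp_{2g}$ defined by $q^{-1/2}\Fr_q$ acting on its first cohomology,
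where $\Fr_q$ is the geometric Frobenius. Set
\[
\sigma_\lambda(q,\X)=q^{-d}\sum_C\frac{\chi_\lambda(\Theta_C)}{\#\Aut_{\F_q}(C)}.
\]
For smooth $C$ we have $q+1-\#C(\F_q)=\sqrt q\,\chi_{(1)}(\Theta_C)$. So for the stacks
in the theorem,
\begin{equation}\label{eq:expand}
\frac{S_n(q,\X)}{q^{d+n/2}}=\sum_\lambda m_{\lambda,n}\,\sigma_\lambda(q,\X).
\end{equation}
Since $\chi_\lambda$ is bounded, deleting a closed substack of smaller dimension changes
$\sigma_\lambda$ by $O(q^{-1})$. Hence $\Mct$, $\M_g$ and $\Mnh$ have the same
$\sigma_\lambda$ up to $O(q^{-1})$.

Each $\X$ is a smooth Deligne--Mumford stack, so the trace formula \cite{Sun} and
Poincar\'e duality give
\begin{equation}\label{eq:trace}
\sigma_\lambda(q,\X)=\sum_{i\geq0}(-1)^i\,q^{|\lambda|/2}
\Tr\bigl(\Fr_q^{-1},H^i(\X\otimes\Fbar_q,\VV_\lambda)\bigr).
\end{equation}
By Deligne's theorem \cite{Deligne,Sun}, the eigenvalues of $\Fr_q$ on $H^i$ have absolute
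value at least $q^{(|\lambda|+i)/2}$. The dimensions of these groups are bounded
independently of $q$, because the sheaves $R^jf_!\VV_\lambda$ are constructible, where
$f\colon\X\to\Spec\Z[1/\ell]$ is the structure map. Thus the $i$th term of
\eqref{eq:trace} is $O(q^{-i/2})$.

Take $\X=\Mct$. It is the complement of a relative normal crossings divisor in the smooth
proper stack $\overline{\M}_g$ \cite{DM}. In this situation the sheaves
$R^jf_!\VV_\lambda$ are lisse on all of $\Spec\Z[1/\ell]$. Indeed, $\VV_\lambda$ is tamely
ramified along the divisor by Abhyankar's lemma \cite[XIII, 2.3]{SGA1}, so its extension
by zero has no vanishing cycles \cite[XIII, 2.1.11]{SGA7}, and proper base change applies.
By duality, the groups in \eqref{eq:trace} are therefore isomorphic to their counterparts
over $\Qbar$, compatibly with Frobenius. Proposition~\ref{prop:coh} now evaluates the
terms with $i\leq1$, and we obtain
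\[
\sigma_\lambda(q,\M_g)=O(q^{-1})+
\begin{cases}
1&\text{if $\lambda=(0)$,}\\
-q^{3/2}q^{-2}=-q^{-1/2}&\text{if $g\geq3$ and $\lambda=(1,1,1)$,}\\
0&\text{otherwise.}
\end{cases}
\]
The element $-1$ of $\USp_{2g}$ shows that $m_{(1,1,1),n}=0$ for even $n$. With
\eqref{eq:expand}, this proves \eqref{it:2}, \eqref{it:3} and \eqref{it:4}, and it proves
\eqref{it:1} for $\M_g$ and $\Mnh$.

For $\calH_g$ and $\M_{1,1}$ only the term $i=0$ is needed. These stacks are geometrically
irreducible. In every characteristic their geometric monodromy is Zariski dense in
$\Sp_{2g}$; see \cite[\S\S10.1--10.2]{KS} and \cite[Lem.~3.5.5]{Deligne}. So $H^0$ is $\Ql$
for $\lambda=(0)$ and is zero otherwise, which completes \eqref{it:1}.

Finally, $\wedge^3V\cong V_{(1,1,1)}\oplus V$ when $g\geq3$. By Newton's identities, the
expression in parentheses in \eqref{it:5} is therefore $\chi_{(1,1,1)}$. Thus \eqref{it:5}
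follows from \eqref{it:2} and the orthogonality of characters.
\end{proof}

\section{The upper bound: cocycles on a chain of Dehn twists}\label{sec:upper}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, let $\Gamma$ be its mapping
class group, and let $G$ be the quotient of $\Gamma$ by the subgroup generated by the
twists about separating simple closed curves. The orbifold fundamental group of
$\M_g(\mathbb C)$ is $\Gamma$. Passing to $\Mct$ adds divisors whose meridians are the
separating twists, so the fundamental group becomes $G$. Hence
\begin{equation}\label{eq:compare}
H^i(\Mct\otimes\Qbar,\VV_\lambda)=H^i(G,V_\lambda)\qquad(i=0,1).
\end{equation}
From now on $V_\lambda$ is taken over $\Ql$, as a representation of $\Sp(H)$ with
$H=H_1(\Sigma,\Ql)$.

Choose a chain $c_1,\dots,c_{2g+1}$ of simple closed curves on $\Sigma$: consecutive ones
cross once, and the others are disjoint. A regular neighborhood $N$ of
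$c_1\cup c_2\cup c_3$ is a torus with two boundary curves $c_0$ and $c_0'$. The curve $c_0$
crosses $c_4$ once and misses the other $c_i$. If $g=2$, it is isotopic to $c_5$. Write
$T_i$ and $T_0'$ for the Dehn twists about $c_i$ and $c_0'$. We use the following facts
\cite[\S3.5, Prop.~4.12 and Thm.~4.14]{FM}.
\begin{itemize}
\item The twists $T_0,T_1,\dots,T_{2g}$ generate $\Gamma$.
\item Twists about disjoint curves commute. Twists $a,b$ about curves that cross once
satisfy $aba=bab$, and $(ab)^6$ is a separating twist, so it is trivial in $G$.
\item The chain relations give
\begin{equation}\label{eq:chain}
(T_1T_2T_3)^4=T_0T_0'\qquad\text{and}\qquad(T_1\cdots T_{2g-1})^{2g}=T_{2g+1}^2.
\end{equation}
\end{itemize}

Let $e_i\in H$ be the class of $c_i$. We choose the sign of the intersection form and the
orientations so that $T_iy=y+(e_i,y)e_i$ and $(e_0,e_4)=1$, and so that $(e_i,e_{i+1})=1$
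for $i\geq1$. Then $e_1,\dots,e_{2g}$ is a basis of $H$, and pairing with it shows that
\begin{equation}\label{eq:e0}
e_0=e_1+e_3=-(e_5+e_7+\dots+e_{2g+1}).
\end{equation}
Identify $\fsp(H)$ with the symmetric square $S^2H$, by letting $x^2$ act as
$y\mapsto(x,y)x$. Then $\log T_i=e_i^2$ and $[xy,z^2]=(x,z)yz+(y,z)xz$. So for
$1\leq a\leq b\leq2g$, the bracket $[e_ae_b,e_{b+1}^2]$ is a nonzero multiple of
$e_ae_{b+1}$. By induction,
\begin{equation}\label{eq:generate}
e_i^2,\dots,e_j^2\ \text{ generate the Lie algebra }\ S^2\langle e_i,\dots,e_j\rangle
\qquad(1\leq i\leq j\leq2g+1).
\end{equation}
In particular, for $\lambda\neq(0)$ no nonzero vector of $V_\lambda$ is fixed by
$T_1,\dots,T_{2g}$. This settles the case $i=0$ of Proposition~\ref{prop:coh}.

Recall that a cocycle is a map $u\colon G\to V_\lambda$ with
$u(\gamma\gamma')=u(\gamma)+\gamma u(\gamma')$.

\begin{proposition}\label{prop:chain}
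Let $\lambda\neq(0)$. Every class in $H^1(G,V_\lambda)$ contains a cocycle that vanishes at
$T_1,\dots,T_{2g+1}$.
\end{proposition}

We first prove a lemma about three matrices.

\begin{lemma}\label{lem:braid}
Let $a,b,c$ be unipotent matrices over a field of characteristic $0$ such that
\[
aba=bab,\qquad bcb=cbc,\qquad ac=ca,\qquad(ab)^6=1.
\]
Then $Y=\log c-\log a$ satisfies $bYb^{-1}+b^{-1}Yb=2Y$.
\end{lemma}

\begin{proof}
Put $x=ca^{-1}$ and $r=ab$. Let $x_k=r^kxr^{-k}$ and $z=x_1$. These matrices are unipotent,
and $Y=\log x$. Since $x$ commutes with $a$ and $rar^{-1}=b$, the matrix $z$ commutes
with $b$. The braid relations give
\[
z=abc\,(a^{-1}b^{-1}a^{-1})=a\,(bcb^{-1})\,a^{-1}b^{-1}
=ac^{-1}\,b\,ca^{-1}\,b^{-1}=x^{-1}bxb^{-1}.
\]
Therefore
\begin{equation}\label{eq:xz}
bxb^{-1}=xz\qquad\text{and}\qquad b^{-1}xb=xz^{-1}.
\end{equation}
It follows that $x_1=a(xz)a^{-1}=x\,(aza^{-1})=x_0x_2$, and so $x_{k+1}=x_kx_{k+2}$ for
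all $k$. Running this recursion in both directions from $x_0=x$ and $x_1=z$, we find
\[
x_2=x^{-1}z,\quad x_3=z^{-1}x^{-1}z,\qquad
x_{-1}=xz^{-1},\quad x_{-2}=xz^{-1}x^{-1},\quad x_{-3}=x\,x_3\,x^{-1}.
\]
Now $r^6=1$ gives $x_{-3}=x_3$. Thus $x_0$ commutes with $x_3$, and hence $x_{-2}$ commutes
with $x_1$. So the commutator
\[
xz^{-1}x^{-1}z=x_0x_3=x_{-2}x_1
\]
commutes with both $x$ and $z$. The Zariski closure of the group generated by $x$ and $z$
is then nilpotent of class at most $2$. It is generated by two unipotent one-parameter
subgroups, so it is connected, and unipotent by the Lie--Kolchin theorem. The
Baker--Campbell--Hausdorff formula therefore reads
\[
\log(xz^{\pm1})=\log x\pm\log z\pm\tfrac12[\log x,\log z].
\]
Add these two equations and use \eqref{eq:xz}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:chain}}]
Given a cocycle $u$, let $G$ act on $W=V_\lambda\oplus\Ql$ by
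$\gamma(v,s)=(\gamma v+s\,u(\gamma),s)$. We look for a vector $(v_0,1)$ fixed by the
twists along the chain. The twist $T_i$ acts by a unipotent matrix $t_i$. Its logarithm
$X_i$ maps $W$ into $V_\lambda$ and acts on $V_\lambda$ as $e_i^2$. For an endomorphism $Y$
of $W$, put $\Delta_iY=t_iYt_i^{-1}+t_i^{-1}Yt_i-2Y$.

The braid relation can be written
$t_i^{\pm1}t_{i+1}t_i^{\mp1}=t_{i+1}^{\mp1}t_it_{i+1}^{\pm1}$. Taking logarithms, we see
that for $1\leq i\leq2g$ the two expressions
\[
D_i=\Delta_iX_{i+1}-2X_i=\Delta_{i+1}X_i-2X_{i+1}
\]
agree. On $V_\lambda$, the map $D_i$ acts as
$(e_{i+1}+e_i)^2+(e_{i+1}-e_i)^2-2e_{i+1}^2-2e_i^2=0$. So we may identify $D_i$ with its
value at $(0,1)$, which lies in $V_\lambda$. Under this identification, conjugation by $G$
becomes the action of $G$ on $V_\lambda$.

Lemma~\ref{lem:braid}, applied to $t_i,t_{i+1},t_{i+2}$, says that
$\Delta_{i+1}X_i=\Delta_{i+1}X_{i+2}$. In other words $D_i=D_{i+1}$, so all the $D_i$ equal
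one vector $D$. It is fixed by $T_4$, because $T_4$ commutes with $T_1$ and $T_2$. The
element $\delta=T_1\cdots T_{2g+1}$ conjugates $T_i$ to $T_{i+1}$ for $1\leq i\leq2g$, so
$\delta D=\delta D_1=D_2=D$. Hence $D$ is fixed by $T_i=\delta^{i-4}T_4\delta^{4-i}$ for
$1\leq i\leq2g+1$. By \eqref{eq:generate}, $D=0$.

Thus $\Delta_iX_j=2X_i$ whenever $|i-j|=1$. We have
$\Delta_i=2\cosh(\ad X_i)-2=\phi(\ad X_i)(\ad X_i)^2$ for a power series $\phi$ with
constant term $1$. Since $\ad X_i$ is nilpotent, $\phi(\ad X_i)$ is invertible, and it
fixes $X_i$. We conclude that
\begin{equation}\label{eq:serre}
[X_i,[X_i,X_j]]=2X_i\quad\text{if }|i-j|=1,\qquad[X_i,X_j]=0\quad\text{if }|i-j|>1.
\end{equation}

Let $L$ be the Lie algebra generated by $X_1,\dots,X_{2g}$, filtered by the length of
brackets. In the associated graded Lie algebra, \eqref{eq:serre} holds with $0$ in place of
$2X_i$. These are Serre's defining relations for the Lie algebra of strictly upper
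triangular matrices of size $2g+1$ \cite[Thms.~1.2(b) and~9.11]{Kac}. So
\[
\dim L\leq g(2g+1)=\dim\fsp(H).
\]
On the other hand, $\fsp(H)$ acts faithfully on $V_\lambda$, and by \eqref{eq:generate}
restriction to $V_\lambda$ maps $L$ onto it. Hence $L\cong\fsp(H)$.

By Weyl's theorem on complete reducibility, $V_\lambda$ has an $L$-stable complement in
$W$, spanned by some $(v_0,1)$. As $LW\subset V_\lambda$, this vector is killed by $L$, so
it is fixed by $t_1,\dots,t_{2g}$. By \eqref{eq:chain} it is fixed by $t_{2g+1}^2$, and
hence by the unipotent matrix $t_{2g+1}$. The cocycle
$\gamma\mapsto u(\gamma)+\gamma v_0-v_0$ has the required property.
\end{proof}

Only the twist $T_0$ is left to consider. We will also use the element
$\beta=T_0(T_0')^{-1}$, which acts trivially on $H$.

\begin{proposition}\label{prop:upper}
The group $H^1(G,V_\lambda)$ is zero unless $g\geq3$ and $\lambda=(1,1,1)$. In that case
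its dimension is at most~$1$.
\end{proposition}

\begin{proof}
A homomorphism $G\to\Ql$ takes the same value on all the $T_i$, by the braid relations.
That value is zero because $(T_1T_2)^6=1$. So assume $\lambda\neq(0)$, and let $u$ be a
nonzero cocycle that vanishes at $T_1,\dots,T_{2g+1}$. It is determined by the vector
$v=u(T_0)\neq0$. In particular $g\geq3$, since $T_0=T_5$ in genus~$2$. By
Proposition~\ref{prop:chain}, it suffices to show that $\lambda=(1,1,1)$ and that $v$ lies
on a line independent of $u$.

Put $A=\langle e_1,e_2\rangle$ and $B=\langle e_6,\dots,e_{2g+1}\rangle$. Then $H$ is the
orthogonal direct sum of $\langle e_0,e_4\rangle$, $A$ and $B$. By \eqref{eq:e0},
\[
\langle e_1,e_2,e_3\rangle=\langle e_0\rangle\oplus A\qquad\text{and}\qquad
\langle e_5,\dots,e_{2g+1}\rangle=\langle e_0\rangle\oplus B.
\]
For $i\neq0,4$, applying $u$ to $T_iT_0=T_0T_i$ gives $T_iv=v$. So by \eqref{eq:generate},
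$v$ is killed by $\fsp(A)$, by $\fsp(B)$ and by $\mathfrak n=e_0\cdot e_0^\perp$.

The algebra $\mathfrak n$ is the nilradical of the parabolic subalgebra that stabilizes
the line $\langle e_0\rangle$. The vectors of $V_\lambda$ killed by $\mathfrak n$ form the
module generated by a highest weight vector under the Levi subalgebra. The center of the
Levi subalgebra contains the element $h$ with $he_0=e_0$, $he_4=-e_4$ and
$h(A\oplus B)=0$. Therefore $hv=kv$, where $k=\lambda_1\geq1$.

Since $e_0^2$ kills $v$, the module generated by $v$ under
$S^2\langle e_0,e_4\rangle\cong\mathfrak{sl}_2$ is a copy of $S^k\langle e_0,e_4\rangle$ in
which $v$ corresponds to $e_0^k$. Applying $u$ to $T_0T_4T_0=T_4T_0T_4$ gives
$v+T_0T_4v=T_4v$. As $T_4e_0=e_0-e_4$ and $T_0T_4e_0=-e_4$, this says that
\[
e_0^k+(-e_4)^k=(e_0-e_4)^k.
\]
Hence $k=1$.

It follows that $V_\lambda=\wedge^jH/(\omega\wedge\wedge^{j-2}H)$ for some $j\geq1$. Here
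$\omega=e_0\wedge e_4+\omega_A+\omega_B$ is the symplectic bivector, with
$\omega_A=e_1\wedge e_2$ and $\omega_B\in\wedge^2B$. Since $hv=v$, complete reducibility
lets us represent $v$ by $e_0\wedge\xi$, where $\xi\in\wedge^{j-1}(A\oplus B)$ is invariant
under $\fsp(A)\oplus\fsp(B)$. Such invariants are polynomials in $\omega_A$ and
$\omega_B$. Moreover $e_0\wedge\omega_B\equiv-e_0\wedge\omega_A$ modulo $\omega$, and
$\omega_A\wedge\omega_A=0$. So either $j=1$ and $v$ is a multiple of $e_0$, or $j=3$ and $v$
is a multiple of $e_0\wedge e_1\wedge e_2$.

It remains to exclude $j=1$. By \eqref{eq:chain} we have $\beta=T_0^2(T_1T_2T_3)^{-4}$, so
$u(\beta)=v+T_0v=2v$. View $\Sigma$ as a ring of $g-1$ two-holed tori, one of which is $N$.
Let $\rho$ be the rotation of the ring, of order $g-1$, that takes $c_0$ to $c_0'$. It fixes
$e_0$, and hence $v$. The elements
\[
\rho^i\beta\rho^{-i}=T_{\rho^i(c_0)}\,T_{\rho^{i+1}(c_0)}^{-1}\qquad(0\leq i\leq g-2)
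\]
act trivially on $H$ and have product $1$. On each of them $u$ takes the value
$\rho^iu(\beta)=2v$. Thus $2(g-1)v=0$, a contradiction.
\end{proof}

\section{The lower bound: the Johnson class and the Galois action}\label{sec:lower}

To finish the proof of Proposition~\ref{prop:coh}, by \eqref{eq:compare} and
Proposition~\ref{prop:upper}, we need a single class.

\begin{proposition}\label{prop:lower}
For $g\geq3$, the group $H^1(\Mct\otimes\Qbar,\VV_{(1,1,1)}(2))$ contains a nonzero element
fixed by $\Gal(\Qbar/\Q)$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the \'etale fundamental group of $\M_g\otimes\Q$ at a complex point. It is an
extension of $\Gal(\Qbar/\Q)$ by the profinite completion of $\Gamma$. The universal curve
gives a continuous outer action of $\Pi$ on the profinite completion of $\pi_1(\Sigma)$,
extending that of $\Gamma$; see \cite{HM}. The induced representation $\Pi\to\GSp(H)$
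corresponds to the sheaf $\VV^\vee=\VV(1)$. Let $I$ be its kernel.

Let $P$ be the largest pro-$\ell$ quotient of $\pi_1(\Sigma)$ of nilpotency class $2$. It is
a central extension of $H_1(\Sigma,\Z_\ell)$ by $\wedge^2H_1(\Sigma,\Z_\ell)/\omega$, with
commutator given by the wedge product. An automorphism $\varphi$ of $P$ that is trivial on
homology defines a linear map $x\mapsto\varphi(x)x^{-1}$ from $H$ to $\wedge^2H/\omega$.
Inner automorphisms give the maps $x\mapsto w\wedge x$ with $w\in H$. We thus obtain a
continuous $\Pi$-equivariant homomorphism, the Johnson homomorphism
\[
\tau\colon I\longrightarrow E=\Hom(H,\wedge^2H/\omega)/H.
\]

A separating twist fixes the loops on one side of its curve and conjugates those on the
other side by a product of commutators. So $\tau$ vanishes on it.

We claim that $\tau(\beta)\neq0$. Put the base point in the complement of $N$, which has
genus $g-2\geq1$. Then $\beta$ fixes two loops with linearly independent classes $x$ and
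$y$. Consider also a loop that enters $N$ across $c_0$, runs around $c_1$ and returns the
same way. The map $\beta$ conjugates it by a loop of class $\pm e_0$. So $\tau(\beta)$ is
represented by a map that kills $x$ and $y$ and sends $e_1$ to $\pm e_0\wedge e_1$. Since
$\omega$ is not decomposable, this map is nonzero. For the same reason, if $w\wedge x$ and
$w\wedge y$ both vanish modulo $\omega$, then $w=0$. This proves the claim.

Let $\iota\in\Gamma$ be a hyperelliptic involution. It acts as $-1$ on $H$, and hence on
$E$. For $\gamma\in\Pi$ the commutator $[\gamma,\iota]=\gamma\iota\gamma^{-1}\iota^{-1}$
lies in $I$, so we may define $u(\gamma)=\tau([\gamma,\iota])$. The identity
\[
[\gamma\gamma',\iota]=\gamma[\gamma',\iota]\gamma^{-1}\cdot[\gamma,\iota]
\]
shows that $u$ is a continuous cocycle on $\Pi$. On $I$ it equals $\tau-\iota\tau=2\tau$.

The class of $u$ in $H^1(\M_g\otimes\Qbar,E)=H^1(\Gamma,E)$ is Galois invariant, because
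$u$ is defined on all of $\Pi$. It is nonzero, because $u(\beta)\neq0$ while coboundaries
vanish at $\beta$. Since $u$ vanishes on separating twists, the class lies in the Galois
submodule $H^1(\Mct\otimes\Qbar,E)=H^1(G,E)$.

Now decompose $E$ into irreducible representations of $\GSp(H)$. By
Proposition~\ref{prop:upper}, our class has a nonzero component in a summand of type
$(1,1,1)$. The corresponding sheaf is a Tate twist of $\VV_{(1,1,1)}$. Scalars act on $E$
as they do on $H$, so this sheaf has weight $-1$. It is therefore $\VV_{(1,1,1)}(2)$.
\end{proof}

This completes the proofs of Proposition~\ref{prop:coh} and Theorem~\ref{thm:main}.

\begin{remark}
For $g\geq3$ the argument also recovers Hain's computation of $H^1(\Gamma,V_\lambda)$. Let
$u$ be a cocycle on $\Gamma$ and $T$ a separating twist. One side of its curve has genus at
least $2$, so the mapping class group $\Gamma'$ of that side has finite abelianization.
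The twist $T$ is central in $\Gamma'$ and acts trivially on $V_\lambda$, so $u(T)$ is fixed
by $\Gamma'$. Composing $u$ with the equivariant projection onto the $\Gamma'$-invariants
gives a homomorphism on $\Gamma'$, which must vanish. Hence $u(T)=0$, and
$H^1(\Gamma,V_\lambda)=H^1(G,V_\lambda)$. In genus~$2$ this equality fails for
$\lambda=(2,2)$. That extra class has to be treated separately in \cite{BHLR}, whereas on
$\M_2^{\mathrm{ct}}$ it does not occur.
\end{remark}

\begin{thebibliography}{BHLR23}

\bibitem[BHLR23]{BHLR}
J.~Bergstr\"om, E.~W.~Howe, E.~Lorenzo Garc\'ia and C.~Ritzenthaler,
\emph{Refinements of Katz--Sarnak theory for the number of points on curves over finite
fields}, arXiv:2303.17825, version of 14 December 2023.

\bibitem[Del80]{Deligne}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[DM69]{DM}
P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus},
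Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University
Press, 2012.

\bibitem[GL69]{GL}
E.~A.~Gorin and V.~Ya.~Lin, \emph{Algebraic equations with continuous coefficients and some
problems of the algebraic theory of braids}, Mat. Sb. \textbf{78} (1969), 579--610.

\bibitem[Hai95]{Hain}
R.~Hain, \emph{Torelli groups and geometry of moduli spaces of curves}, in: Current topics
in complex algebraic geometry, MSRI Publ. \textbf{28}, Cambridge University Press, 1995,
97--143.

\bibitem[HM05]{HM}
R.~Hain and M.~Matsumoto, \emph{Galois actions on fundamental groups of curves and the
cycle $C-C^-$}, J. Inst. Math. Jussieu \textbf{4} (2005), 363--403.

\bibitem[Joh80]{Johnson80}
D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$},
Math. Ann. \textbf{249} (1980), 225--242.

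\bibitem[Joh85]{Johnson85}
D.~Johnson, \emph{The structure of the Torelli group. III}, Topology \textbf{24} (1985),
127--144.

\bibitem[Kac90]{Kac}
V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KS99]{KS}
N.~M.~Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy},
AMS Colloquium Publications \textbf{45}, 1999.

\bibitem[KK14]{KK}
N.~Kawazumi and Y.~Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. \textbf{5}
(2014), 347--423.

\bibitem[LP15]{LP}
T.~Lam and P.~Pylyavskyy, \emph{Electrical networks and Lie theory}, Algebra Number Theory
\textbf{9} (2015), 1401--1418. Numbering as in arXiv:1103.3475.

\bibitem[Mor89]{Morita89}
S.~Morita, \emph{Families of Jacobian manifolds and characteristic classes of surface
bundles. I}, Ann. Inst. Fourier \textbf{39} (1989), 777--810.

\bibitem[Mor93]{Morita93}
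S.~Morita, \emph{The extension of Johnson's homomorphism from the Torelli group to the
mapping class group}, Invent. Math. \textbf{111} (1993), 197--224.

\bibitem[Pet15]{Pet15}
D.~Petersen, \emph{Cohomology of local systems on the moduli of principally polarized
abelian surfaces}, Pacific J. Math. \textbf{275} (2015), 39--61.

\bibitem[Pet16]{Pet16}
D.~Petersen, \emph{Tautological rings of spaces of pointed genus two curves of compact
type}, Compos. Math. \textbf{152} (2016), 1398--1420.

\bibitem[Put18]{Putman}
A.~Putman, \emph{The Johnson homomorphism and its kernel}, J. Reine Angew. Math.
\textbf{735} (2018), 109--141.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in
Math. \textbf{224}, Springer, 1971.

\bibitem[SGA7]{SGA7}
P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique. II},
Lecture Notes in Math. \textbf{340}, Springer, 1973.

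\bibitem[Sun12]{Sun}
S.~Sun, \emph{$L$-series of Artin stacks over finite fields}, Algebra Number Theory
\textbf{6} (2012), 47--122.

\bibitem[Wat18]{Watanabe}
T.~Watanabe, \emph{On the completion of the mapping class group of genus two}, J. Algebra
\textbf{501} (2018), 303--327.

\end{thebibliography}

\end{document}
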